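\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\def\N{\mathbf{N}}
\def\E{\mathbf{E}}
\def\bP{\mathbf{P}}
\def\Ex{\mathbb{E}}
\def\C{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fd{\mathfrak{d}}
\def\fe{\mathfrak{e}}
\def\ff{\mathfrak{f}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\one{\mathbf{1}}
\def\Gal{\mathrm{Gal}}
\def\Sel{\mathrm{Sel}}
\def\Pic{\mathrm{Pic}}
\def\rk{\mathrm{rk}}
\def\ur{\mathrm{ur}}

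\title[Selmer ranks in thin families of twists]{The Markov model for Selmer ranks \\ in thin families of twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$ with $\Gal(K(E[2])/K)\cong S_3$. Klagsbrun, Mazur and Rubin found the distribution of $2$-Selmer ranks among quadratic twists built from $m$ primes of rapidly increasing size. We prove that the same distribution holds when all $m$ primes are subject to a single bound $X$, uniformly for $m\le X^{1/3-\epsilon}$, with error $O(e^{-cm}+X^{-c})$. We also prove it, with a modified disparity, for the twists of conductor at most $X$ with no ramified prime larger than $y$, for every $y\ge(\log X)^{3+\epsilon}$. Under the generalized Riemann hypothesis the exponents $1/3$ and $3$ become $1/2$ and $2$. The results extend to principally polarized abelian varieties with large Galois image modulo $2$.
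\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and suppose that $\Gal(K(E[2])/K)\cong S_3$. For a quadratic character $\chi$ of $K$, put $\rk(\chi):=\dim_{\F_2}\Sel_2(E^\chi/K)$. Klagsbrun, Mazur and Rubin \cite{KMR14} showed that $\rk(\chi)$ follows a Markov process as ramified primes are added to $\chi$. The limiting states of this process are the distributions
$$
\E_\delta(r):=\bigl(\tfrac12-(-1)^r\delta\bigr)c_r,\qquad
c_r:=\prod_{j\ge1}(1+2^{-j})^{-1}\prod_{j=1}^r\frac{2}{2^j-1}.
$$
Their main theorem says that the ranks have distribution $\E_\delta$, where $\delta$ is the \emph{disparity} of $E/K$, if the characters are counted along a \emph{fan}. In a fan each of $m$ primes is allowed to be far larger than its predecessors. The sizes tend to infinity first, and $m$ afterwards.

The disparity itself was defined in \cite{KMR13} using a simpler ordering, by the largest ramified prime. The distribution of ranks in that ordering is unknown. The ordering by conductor has been treated by Smith \cite{Smith}. In this paper we prove the Markov law for a range of orderings that starts at the conductor and goes a definite part of the way to the largest prime.

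\subsection*{Our main results}
Fix a finite set $\Sigma$ of places of $K$ that contains the archimedean places, the primes above $2$ and the primes of bad reduction, and is large enough that $\Pic(\cO_{K,\Sigma})=0$. The parity of $\rk(\chi)$ depends only on the image of $\chi$ in $\Omega:=\prod_{v\in\Sigma}K_v^\times/(K_v^\times)^2$. Write $\ff$ for the finite part of a conductor. Give each $\omega\in\Omega$ the weight $\N\ff(\omega)^{-s}$, and let $\frac12+\delta_s$ be the proportion of the total weight carried by those $\omega$ that give odd rank. Then $\delta_0$ is the disparity of $E/K$.

Let $\C_m(X)$ be the set of quadratic characters that ramify at exactly $m$ primes outside $\Sigma$, all of norm at most $X$.

\begin{introthm}\label{A}
Let $E/K$ be an elliptic curve with $\Gal(K(E[2])/K)\cong S_3$, and let $\epsilon>0$. There is a $c>0$ such that for all large $X$ and all $1\le m\le X^{1/3-\epsilon}$,
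$$
\sum_{r\ge0}\left|\frac{|\{\chi\in\C_m(X):\rk(\chi)=r\}|}{|\C_m(X)|}-\E_{\delta_0}(r)\right|\ll e^{-cm}+X^{-c}.
$$
Under the generalized Riemann hypothesis (GRH), the left side tends to zero as $m\to\infty$ with $m\le X^{1/2-\epsilon}$.
\end{introthm}

This is the formula of \cite[Theorem A]{KMR14}, with no fan and no iterated limit. Next, let $\C(X,y)$ be the set of quadratic characters with $\N\ff(\chi)\le X$ that ramify at no prime of norm greater than $y$.

\begin{introthm}\label{B}
Let $E/K$ and $\epsilon$ be as above. As $X\to\infty$, uniformly for $y\ge(\log X)^{3+\epsilon}$,
$$
\sum_{r\ge0}\left|\frac{|\{\chi\in\C(X,y):\rk(\chi)=r\}|}{|\C(X,y)|}-\E_{\delta_s}(r)\right|\longrightarrow0,
\qquad s:=1-\frac{\log\log X}{\log y}.
$$
Under GRH the same holds for $y\ge(\log X)^{2+\epsilon}$.
\end{introthm}

When $y=(\log X)^{3+\epsilon}$ this family has only $X^{2/3+O(\epsilon)}$ members, and a typical member has $\gg\log X/\log\log X$ ramified primes.

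Both theorems come from more flexible statements. In Theorem \ref{subsets} the $m$ primes are drawn from an \emph{arbitrary} set of at least $mX^{2/3+\epsilon}$ primes of norm at most $X$. That set need only meet each Frobenius class of one fixed extension of $K$ in positive proportion. Theorem \ref{monotone} applies to any weighting of the twists that prefers small primes to large ones, subject to conditions that keep the small primes from dominating.

\subsection*{Abelian varieties}
The introduction to \cite{KMR14} explains why the Markov step is hard to compute in higher dimension. Our proof needs the exact step at only one kind of prime, and so it extends.

\begin{introthm}\label{thmC}
Let $A/K$ be a principally polarized abelian variety of dimension $g$. Suppose that $A[2]$ is a simple $G_K$-module, and that $G_K$ has elements whose fixed spaces on $A[2]$ have dimension $0$ and $1$. Then Theorems \ref{A} and \ref{B} hold for $A$, with the number $3$ in the exponents replaced by $2^{2g-1}+1$, and with $\E_{\delta_s}$ replaced by an explicit finite mixture of translates of the distributions $\E_{\pm1/2}$. The exponents under GRH are unchanged.
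\end{introthm}

The mixture is given in Definition \ref{equil} and Theorem \ref{smooth}. The hypotheses hold when the Galois image is $\mathrm{Sp}_{2g}(\F_2)$. They also hold for the Jacobian of $y^2=f(x)$ when $f$ has degree $2g+1$ and Galois group $S_{2g+1}$.

\subsection*{On earlier orderings}
For suitable curves over $\Q$ with full rational $2$-torsion, the constants $c_r$ appear in the work of Heath-Brown \cite{HB94}, Swinnerton-Dyer \cite{SD} and Kane \cite{Kane}. For the curves considered here the closest result is that of Smith \cite[Theorem 2.14]{Smith}. It gives the case $y=X$ of Theorem \ref{B}, with error $\exp(-c\sqrt{\log\log\log X})$. It also covers higher Selmer groups, which we do not treat, and many abelian varieties. It gives no information on a subfamily whose relative density is smaller than its error term.

Park \cite{Park} combined the Markov operator of \cite{KMR14} with the Riemann hypothesis for curves to treat the natural ordering over function fields. Keliher and Park \cite{KP} use the operator for hyperelliptic Jacobians over a fan structure. As we do, they control the primes with large local cohomology through a moment bound. We know of no earlier result in which the number of ramified primes is a power of the largest one.

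\subsection*{Mordell--Weil ranks}
By Theorem \ref{B}, a proportion at least $(\frac12-\delta_s)c_0-o(1)$ of the twists in $\C(X,y)$ have finite Mordell--Weil group, where $c_0=0.4194\ldots$. Also $\rk(\chi)\le2m+O(1)$ on $\C_m(X)$. Hence Theorem \ref{A} carries the bound of \cite[Corollary B]{KMR14} on the average rank over to $\C_m(X)$, when $m\to\infty$ with $m\le X^{c/2}$.

\subsection*{Why is the fan unnecessary?}
A Markov step requires the next prime to be equidistributed in the fields cut out by the current Selmer classes. In Theorem \ref{A} such a class can have conductor as large as $\exp(X^{1/3-\epsilon})$, while the next prime has norm at most $X$. No unconditional Chebotarev theorem for a single field applies. We show instead that the classes for which equidistribution fails are so rare that a typical twist supports none of them. This uses Linnik's method for the least quadratic nonresidue (compare \cite{DK,Baier}) and the quadratic large sieve \cite{HB95,GL}.

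To obtain the exponent $1/3$ we test only one class at a time. That determines the Markov step at primes where the local $2$-torsion has order $2$. At primes with more local $2$-torsion it shows that large ranks tend to fall. So we add primes of the first kind last.

Finally, the local character at a ramified prime depends on all the other ramified primes. Following \cite{KMR14}, we remove this dependence using the primes with no local $2$-torsion. We have only those that happen to divide the conductor, and in Theorem \ref{B} their sizes are not independent. A mixing estimate for walks with adaptively chosen steps deals with this.

\subsection*{Can one reach the ordering by largest prime?}
The ordering of \cite{KMR13} corresponds to $m\asymp X/\log X$ in Theorem \ref{A}, and to $s=0$ in Theorem \ref{B}. We do not reach it. Remark \ref{barrier} shows that going past $m=X^{1/2}$ would require a lower bound for the rank of a matrix of quadratic residue symbols. We do not know how to prove that bound, even under GRH.

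\subsection*{The layout of the paper}
Part 1 contains two probabilistic estimates. In \S\ref{lagr} we show that the Markov process tolerates small errors at every step, and in \S\ref{walks} we treat adaptive walks. Part 2 is arithmetic. Sections \ref{setup} and \ref{changing} introduce the Selmer groups and the limiting distribution, and \S\ref{cheb} contains the large sieve arguments. In \S\ref{passage} we give a criterion for a random twist to obey the Markov law. We apply it in \S\ref{densities} and \S\ref{smoothsec} to prove the theorems above.

\part{Perturbed Markov processes}

\section{The Lagrangian operator}\label{lagr}

Distances between distributions are measured in the $\ell^1$ norm $\|\cdot\|$. Throughout Part 1 we fix a filtration $\cF_0\subset\dots\subset\cF_n$ on a probability space, and events $G_0\supset\dots\supset G_n$ with $G_i\in\cF_i$. One should read $G_i$ as saying that nothing has gone wrong by time $i$.

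\begin{defn}
Let $M=[m_{r,s}]$ be the Markov operator on $\Z_{\ge0}$ with $m_{r,r+1}=2^{-r}$ and $m_{r,r-1}=1-2^{-r}$. Put $\E^+:=\E_{-1/2}$ and $\E^-:=\E_{1/2}$. These are probability distributions on the even and the odd integers, and $M$ interchanges them \cite[\S2]{KMR14}.
\end{defn}

\begin{lem}\label{ergodic}
There is a $c>0$ with the following property. If $f:\Z_{\ge0}\to[0,\infty)$ is summable, and $a^+,a^-$ are the masses of $M^\ell f$ on the even and odd integers, then
$$
\|M^\ell f-a^+\E^+-a^-\E^-\|\ll e^{-c\ell}\sum_r2^rf(r).
$$
\end{lem}

\begin{proof}
On each parity class $M^2$ is irreducible and aperiodic. We have $\sum_sm_{r,s}2^s=\frac12\cdot2^r+\frac32$, so $2^r$ satisfies the drift condition of the geometric ergodic theorem \cite[Theorem 15.0.1]{MT}. That theorem gives the bound for point masses, and the general case follows by linearity.
\end{proof}

\begin{prop}\label{markov}
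Let $B\ge1$, $\eta>0$ and $1\le\ell\le n$, and let $r_i\ge0$ be $\cF_i$-measurable integers. Suppose that $\Pr(G_n)\ge1-\eta$, that $2^{r_0}\le B(4/3)^{n-\ell}$, and that $r_n$ has constant parity. Suppose also that on $G_{i-1}$:
\begin{enumerate}
\item $\Ex[2^{r_i}\one_{G_i}\mid\cF_{i-1}]\le\frac34\cdot2^{r_{i-1}}+B$;
\item if $i>n-\ell$, then $r_i=r_{i-1}\pm1$ and $\Pr(G_i,\ r_i=s\mid\cF_{i-1})\le m_{r_{i-1},s}+\eta$ for every $s$.
\end{enumerate}
Then the law of $r_n$ is within $O(Be^{-c\ell}+\ell\eta)$ of whichever of $\E^\pm$ has the same parity.
\end{prop}

\begin{proof}
Put $f_i(r):=\Pr(G_i,\ r_i=r)$. Iterating (i) gives $\sum_r2^rf_{n-\ell}(r)\le5B$. By (ii), for $i>n-\ell$ the function $f_i$ is at most $Mf_{i-1}$ plus a nonnegative function of mass at most $2\eta$. So the law of $r_n$ is at most $M^\ell f_{n-\ell}$ plus a function of mass at most $(2\ell+1)\eta$.

Restrict this inequality to the parity class of $r_n$ and apply Lemma \ref{ergodic}. The law of $r_n$ is then at most $\E^\pm$ plus a nonnegative function of mass $O(Be^{-c\ell}+\ell\eta)$. Since both are probability distributions, the proposition follows.
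\end{proof}

\section{Walks with adaptive steps}\label{walks}

Let $\Gamma$ be a finite abelian group. Let $\nu_1,\nu_2,\dots$ be probability measures on $\Gamma$, and suppose that all nontrivial Fourier coefficients of $\nu_k$ have absolute value at most $\eta_k$, where $\sum_k\eta_k\le\eta\le\frac14$.

\begin{prop}\label{walk}
Let $v_i\in\Gamma$ be $\cF_i$-measurable for $1\le i\le n$. Suppose that on $G_{i-1}$,
$$
\Pr(G_i,\ v_i=v\mid\cF_{i-1})\le(1+\eta)\sum_ka_{i,k}\nu_k(v)\qquad(v\in\Gamma),
$$
where the $a_{i,k}\ge0$ are $\cF_{i-1}$-measurable and $\sum_ka_{i,k}=1$. If $(2\eta)^n|\Gamma|^{1/2}\le\eta$, then the law of $v_1+\dots+v_n$ is within $O\bigl((\eta+1-\Pr(G_n))^{1/2}\bigr)$ of uniform.
\end{prop}

\begin{proof}
Let $\|\cdot\|_2$ be the $L^2$ norm for the uniform probability measure on $\Gamma$. Put
\begin{align*}
f_i(x)&:=|\Gamma|\Pr(G_i,\ v_1+\dots+v_i=x),\\
f_{i,k}(x)&:=|\Gamma|\,\Ex\bigl[a_{i,k}\one_{G_{i-1}}\one_{v_1+\dots+v_{i-1}=x}\bigr].
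\end{align*}
Then $\sum_kf_{i,k}=f_{i-1}$ and $0\le f_i\le(1+\eta)\sum_kf_{i,k}*\nu_k$. By Parseval's identity, $f_{i,k}*\nu_k$ differs from its mean by a function of norm at most $\eta_k\|f_{i,k}\|_2\le\eta_k\|f_{i-1}\|_2$. These means add up to at most $1$. Therefore
$$
\|f_i\|_2\le(1+\eta)(1+\eta\|f_{i-1}\|_2)\le1+\eta+2\eta\|f_{i-1}\|_2.
$$
Since $\|f_0\|_2\le|\Gamma|^{1/2}$, we get $\|f_n\|_2\le1+7\eta$. The mean of $f_n$ is $\Pr(G_n)$, so $\|f_n-1\|_2^2\ll\eta+1-\Pr(G_n)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\part{Application to Selmer ranks of quadratic twists}

\section{Setup}\label{setup}

Fix a principally polarized abelian variety $A/K$ of dimension $g$. Let $T:=A[2]$, with Weil pairing $\langle\ ,\ \rangle:T\times T\to\F_2$. We assume that
\begin{gather}
\text{$T$ is a simple $G_K$-module,}\label{simple}\\
\text{there are $\sigma_0,\sigma_1\in G_K$ with $\dim T^{\sigma_0}=0$ and $\dim T^{\sigma_1}=1$.}\label{widths}
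\end{gather}
For an elliptic curve these conditions say that $\Gal(K(T)/K)\cong S_3$. Put
$$
D:=|T|/2,\qquad\kappa:=D/(D+1),
$$
so that $\kappa=2/3$ for an elliptic curve. Take $\Sigma$ and $\Omega$ as in the introduction. Implied constants, and the positive constants $c$ and $C$, may depend on $A$, $K$, $\Sigma$ and on any parameter that has been fixed.

\begin{defn}
From now on a \emph{prime} of $K$ means a prime outside $\Sigma$, and a \emph{level} is a squarefree product of primes. The level of a character or a cohomology class is the product of the primes where it ramifies. The \emph{width} of a prime is $w(\q):=\dim T^{G_{K_\q}}$, and $w(\fd):=\sum_{\q\mid\fd}w(\q)$.
\end{defn}

Unlike those of \cite{KMR14}, our levels include the primes of width zero. We have $\dim H^1_\ur(K_\q,T)=w(\q)$ and $\dim H^1(K_\q,T)=2w(\q)$.

\begin{defn}
Let $U:=\cO_{K,\Sigma}^\times/(\cO_{K,\Sigma}^\times)^2$, and let $H^1_\Sigma\subset H^1(K,T)$ be the finite group of classes of level $1$. Let $L$ be the smallest extension of $K(T,\sqrt U)$ over which every class in $H^1_\Sigma$ vanishes. It is finite and Galois over $K$, and unramified outside $\Sigma$. The \emph{type} of a prime is its Frobenius conjugacy class in $\Gal(L/K)$.
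\end{defn}

The type of $\q$ determines $w(\q)$, and it determines which classes in $H^1_\Sigma$ vanish at $\q$. By class field theory it also determines the image in $\Omega/U$ of a generator of $\q\cO_{K,\Sigma}$. So we may choose generators $\pi_\q$ whose image in $\Omega$ depends only on the type of $\q$, and is trivial for the trivial type. Put $\pi_\fd:=\prod_{\q\mid\fd}\pi_\q$.

We identify quadratic characters with square classes. The characters of level $\fd$ are then the $u\pi_\fd$ with $u\in U$. Write $\chi_\Sigma$ for the image of $\chi$ in $\Omega$.

\section{Changing Selmer ranks}\label{changing}

For $\omega_v\in K_v^\times/(K_v^\times)^2$, let $V(\omega_v)\subset H^1(K_v,T)$ be the Kummer image of the twist $A^{\omega_v}$. If $v\notin\Sigma$, then $V(\omega_v)=H^1_\ur(K_v,T)$ when $\omega_v$ is unramified, and
\begin{equation}\label{transverse}
V(\omega_v)\cap H^1_\ur(K_v,T)=0\quad\text{when $\omega_v$ is ramified;}
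\end{equation}
see \cite[Lemma 4.3]{HS}. There are quadratic forms $q_v:H^1(K_v,T)\to\Q/\Z$ that induce the local Tate pairings, sum to zero on global classes, and make every $V(\omega_v)$ Lagrangian. Here Lagrangian means that the subspace is its own orthogonal complement and that $q_v$ vanishes on it. These forms are constructed in \cite[\S4]{PR}. Their invariance under twisting is proved in \cite[\S5]{KMR13} for elliptic curves and in \cite[\S10]{Morgan} in general.

\begin{defn}
A \emph{semi-local twist} of level $\fd$ is a family $\tilde\omega=(\omega_v)$, indexed by the places in $\Sigma$ and the primes dividing $\fd$, with $\omega_\q$ ramified for each $\q\mid\fd$. Let $\Sel(\tilde\omega)\subset H^1(K,T)$ consist of the classes that lie in $V(\omega_v)$ at these places and are unramified elsewhere. Put $\rk(\tilde\omega):=\dim\Sel(\tilde\omega)$.
\end{defn}

If $\tilde\omega$ comes from a character $\chi$ of level $\fd$, then $\Sel(\tilde\omega)=\Sel_2(A^\chi/K)$, and we write $\rk(\chi)$ for its dimension. Primes of width zero have no effect on $\Sel(\tilde\omega)$. The next lemma follows \cite[\S7]{KMR14}.

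\begin{lem}\label{step}
Let $\tilde\omega'$ be a semi-local twist of level $\fd\q$ that extends a semi-local twist $\tilde\omega$ of level $\fd$. Let $t$ be the dimension of the image of $\Sel(\tilde\omega)$ in $H^1_\ur(K_\q,T)$, and put $j:=\rk(\tilde\omega')-\rk(\tilde\omega)$. Then $|j|\le w(\q)$ and $j\equiv w(\q)\pmod2$. Moreover $j=-w(\q)$ if and only if $t=w(\q)$.
\end{lem}

\begin{proof}
Drop the condition at $\q$ from $\Sel(\tilde\omega)$, and let $W$ be the image of the resulting group in $H^1(K_\q,T)$. By Poitou--Tate duality and reciprocity for the $q_v$, the subspace $W$ is Lagrangian. We have
$$
t=\dim W\cap H^1_\ur(K_\q,T),\qquad j=\dim W\cap V(\omega'_\q)-t.
$$
With \eqref{transverse} this gives everything except the congruence. By \eqref{transverse} the space $H^1(K_\q,T)$ is a sum of two Lagrangians, so $q_\q$ takes values in $\frac12\Z/\Z$. In such a space the dimensions of the pairwise intersections of three Lagrangians add up to $w(\q)$ modulo $2$ \cite[Proposition 2.4]{KMR13}. Apply this to $W$, $H^1_\ur(K_\q,T)$ and $V(\omega'_\q)$.
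\end{proof}

In particular, a semi-local twist of level $\fd$ that extends $\omega\in\Omega$ has rank congruent to $\rk(\omega)+w(\fd)$ modulo $2$.

\begin{defn}\label{equil}
For $\omega\in\Omega$, let $H_\omega$ be the group of classes in $\Sel(\omega)$ that vanish at every prime outside $\Sigma$, and put $h(\omega):=\dim H_\omega$. Let $\Theta\subset\Omega\times\Z/2\Z$ be the image of the homomorphism $\chi\mapsto(\chi_\Sigma,w(\fd))$, where $\fd$ is the level of $\chi$. It maps onto $\Omega$.

The \emph{equilibrium law} $\bP_A$ is the law of the following pair $(\omega,r)$. Choose $(\omega,e)$ uniformly in $\Theta$. Then choose $r-h(\omega)$ according to $\E^+$ if $\rk(\omega)-h(\omega)+e$ is even, and according to $\E^-$ if it is odd.

If $\mu$ is a probability measure on levels, choose $\fd$ according to $\mu$, and then choose $\chi$ uniformly among the characters of level $\fd$. Let $\bP_\mu$ be the law of $(\chi_\Sigma,\rk(\chi))$.
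\end{defn}

\begin{rem}\label{elliptic}
Suppose that $A$ is an elliptic curve, with discriminant $\Delta$. Since $H^1(S_3,T)=0$, a nonzero class stays nonzero over $K(T)$. By the Chebotarev theorem it is then nonzero at some prime, so $h(\omega)=0$. The width of $\q$ is odd exactly when $\Delta$ is not a square at $\q$. Hilbert reciprocity gives $(-1)^{w(\fd)}=\prod_{v\in\Sigma}(\Delta,\chi)_v$, so $\chi_\Sigma$ determines the parity of $\rk(\chi)$. Thus if $\bP_A$ is reweighted by $\N\ff(\omega)^{-s}$, the rank has distribution $\E_{\delta_s}$.
\end{rem}

\section{A Chebotarev theorem on average}\label{cheb}

\begin{defn}
Let $\fa\ne1$ be a level. A \emph{test character} of level $\fa$ is a quadratic character $\psi$ of a field $F$, with $K\subset F\subset K(T)$, having two properties. The primes of $K$ that lie below its ramified primes are those dividing $\fa$. The part of its conductor prime to $\Sigma$ has norm at most $\N\fa^D$.

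For a prime $\q$ and a type $\tau$, put
$$
\lambda_\psi(\q):=\sum_{\substack{\p\mid\q\\ \N\p=\N\q}}\psi(\p),\qquad
S_{\psi,\tau}(x):=\sum_{\substack{\N\q\le x\\ \q\text{ of type }\tau}}\lambda_\psi(\q),
$$
where $\p$ runs over primes of $F$.
\end{defn}

The full conductor of $\psi$ has norm $\ll\N\fa^D$. One example, with $F=K$, is the character $\pi_\fa$. Cohomology classes provide the others that we need.

\begin{lem}\label{test}
Let $\xi\in H^1(K,T)$ have level $\fa\ne1$. There is a list of fewer than $|T|$ test characters $\psi$ of level $\fa$ such that, for every $\q\nmid\fa$,
$$
2^{w(\q)}\one_{\xi_\q=0}=1+\sum_\psi\lambda_\psi(\q).
$$
\end{lem}

\begin{proof}
Choose a point $P$ in each $G_K$-orbit of $T-\{0\}$. Then $\sigma\mapsto(-1)^{\langle P,\xi(\sigma)\rangle}$ is a character $\psi$ of $F=K(P)$.

If $\q\mid\fa$, then $\xi$ maps inertia at $\q$ onto $\{0,t\}$ for some $t\ne0$. The part of the conductor of $\psi$ above $\q$ has norm $\N\q^d$, where $d$ is the number of conjugates $P'$ of $P$ with $\langle P',t\rangle\ne0$. Clearly $d\le D$, and $d\ge1$ by \eqref{simple}. So $\psi$ is a test character of level $\fa$.

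Now let $\q\nmid\fa$ have Frobenius $\sigma$. Then $\xi_\q$ is the class of $\xi(\sigma)$ in $T/(\sigma-1)T$, which is dual to $T^\sigma$. Hence
$$
2^{w(\q)}\one_{\xi_\q=0}=\sum_{P'\in T^\sigma}(-1)^{\langle P',\xi(\sigma)\rangle}.
$$
The conjugates of $P$ fixed by $\sigma$ correspond to the primes of $F$ of degree one over $\q$, and they contribute $\lambda_\psi(\q)$ to this sum.
\end{proof}

We use the following known estimates.

\begin{thm}\label{analytic}
Fix a number field $F$.
\begin{enumerate}
\item For $\epsilon>0$ and complex numbers $\beta_\fb$,
$$
\sum_\psi\Bigl|\sum_\fb\beta_\fb\psi(\fb)\Bigr|^2\ll_\epsilon(QN)^\epsilon(Q+N)\sum_\fb|\beta_\fb|^2.
$$
Here $\psi$ runs over the primitive quadratic characters of $F$ with conductor of norm at most $Q$, and $\fb$ over the squarefree ideals of norm at most $N$.
\item If $\psi$ is a nonprincipal ray class character of $F$ modulo $\mathfrak m$, then $\sum_{\N\fb\le x}\psi(\fb)\ll\N\mathfrak m\cdot x^{1-c}$.
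\item Let $\psi$ be a test character of level $\fa$. If $\N\fa\le(\log x)^B$, then $S_{\psi,\tau}(x)\ll_Bx(\log x)^{-5}$. Under GRH, $S_{\psi,\tau}(x)\ll x^{1/2}\log(x\N\fa)$ for all $x\ge2$.
\end{enumerate}
\end{thm}

\begin{proof}
Assertion (i) is the large sieve of Heath-Brown \cite{HB95}, extended to number fields by Goldmakher and Louvel \cite[Theorem 1.1]{GL}. They state it, in dual form, for a family of characters indexed by the squarefree ideals prime to a fixed modulus. Every quadratic character is a member of that family times one of finitely many characters.

Assertion (ii) is a weak form of Landau's P\'olya--Vinogradov inequality \cite{Landau}.

For (iii), let $L'$ be the compositum of $L$ and the extension of $F$ cut out by $\psi$. As $\psi$ ramifies outside $\Sigma$, we have $\Gal(L'/F)=\Gal(L/F)\times\{\pm1\}$. So the main terms cancel when the effective Chebotarev theorem \cite{LO} is applied to $S_{\psi,\tau}$. The field $L'$ has bounded degree and discriminant $\ll\N\fa^{O(1)}$. Its exceptional zero is controlled by \cite[Lemma 8]{Stark} and Siegel's theorem.
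\end{proof}

\begin{lem}\label{linnik}
Let $\mathcal R$ be a set of at most $n$ primes of norm at most $x$. Let $1\le k\le n$ be an integer, and let $V>0$. The number of levels $\fa$ with $\N\fa^D\le x^k$ that have a test character with $|\sum_{\q\in\mathcal R}\lambda_\psi(\q)|\ge V$ is
$$
\ll_\epsilon x^{k(1+\epsilon)}\bigl(Ckn/V^2\bigr)^k.
$$
The constants do not depend on $k$.
\end{lem}

\begin{proof}
There are finitely many fields $F$, and $\psi$ determines $\fa$, so it suffices to count the characters of one $F$. The sum is $S(\psi)=\sum_\p\psi(\p)$, taken over at most $n':=[F:K]n$ primes of $F$. Expand $S(\psi)^k$ as a sum over ideals $\fb_1\fb_2^2$ with $\fb_1$ squarefree. Each coefficient is at most $k!$. There are at most $(2n')^i/i!$ choices of $\fb_2$ with $i$ prime factors, counted with multiplicity. For each of them there are at most $(n')^{k-2i}/(k-2i)!$ choices of $\fb_1$.

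Apply Minkowski's inequality in $\fb_2$ and Theorem \ref{analytic}(i) in $\fb_1$. This gives
$$
\Bigl(\sum_\psi|S(\psi)|^{2k}\Bigr)^{1/2}\ll x^{k(1+\epsilon)/2}(n')^{k/2}\sum_{i\le k/2}\frac{2^i\,k!}{i!\sqrt{(k-2i)!}}.
$$
Since $k!/(i!^2(k-2i)!)\le3^k$, the right side is $\ll x^{k(1+\epsilon)/2}(Ckn)^{k/2}$. Square, and divide by $V^{2k}$.
\end{proof}

\begin{defn}
Let $0<\theta<1$. A level $\fa\ne1$ is \emph{$\theta$-exceptional} if the inequality
\begin{equation}\label{regular}
|S_{\psi,\tau}(x)|\le x(\log x)^{-4}
\end{equation}
fails for some test character $\psi$ of level $\fa$, some type $\tau$, and some $x\ge2$ with $x^\theta\ge\log\N\fa$.
\end{defn}

\begin{prop}\label{exceptional}
The number of $\theta$-exceptional levels of norm at most $Y$ is $\ll_\epsilon Y^{D\theta+\epsilon}$. Under GRH there are only finitely many if $\theta<1/2$.
\end{prop}

\begin{proof}
The second assertion follows from Theorem \ref{analytic}(iii). For the first, we may take $Y$ large and count only the levels with $Y/2<\N\fa\le Y$. Then $x$ is large, and $x\le\exp(Y^\epsilon)$ by Theorem \ref{analytic}(iii).

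Choose a grid in the range of $x$ with spacing about $x(\log x)^{-5}$. It has $O(Y^{6\epsilon})$ points. If \eqref{regular} fails, then $|S_{\psi,\tau}(x)|\ge V:=\frac12x(\log x)^{-4}$ at some grid point. Fix the grid point $x$ and the type $\tau$. Let $B$ be a large constant independent of $\epsilon$.

\medskip\noindent
\emph{Case 1: $x\le Y^B$.} Take $k:=\lceil D\log Y/\log x\rceil$. Then $x^{k-1}\le Y^D\le x^k\le Y^{D+B}$. Also $k\le x^\theta$, because $\log Y\ll x^\theta$. Lemma \ref{linnik}, with $n\asymp x$, bounds the number of levels by
$$
x^{k\epsilon}\bigl(Ck(\log x)^8\bigr)^k\le x^{2k\epsilon}\cdot k\cdot x^{\theta(k-1)}\ll Y^{2(D+B)\epsilon+D\theta}\log Y.
$$

\medskip\noindent
\emph{Case 2: $x>Y^B$.} For each $F$, consider the vectors $(\psi(\fb))_{\N\fb\le x}$ attached to the $Y^{O(1)}$ characters in question. Each has squared length $O(x)$. By Theorem \ref{analytic}(ii), two distinct ones have inner product $\ll Y^{2D}x^{1-c}$. For $B$ large their Gram matrix therefore has norm $O(x)$. Hence $\sum_\psi|S_{\psi,\tau}(x)|^2\ll x^2$, and the number of levels is $\ll(\log x)^8\ll Y^{8\epsilon}$.

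\medskip
Summing over the grid gives $O(Y^{D\theta+O(\epsilon)})$, and $\epsilon$ was arbitrary.
\end{proof}

\section{Passage from character sums to the Markov process}\label{passage}

In this section we are given $\eta>0$, a set $\cQ$ of primes, and positive numbers $\eta_k$ with $\sum_k\eta_k\le\eta$. For each $k$ and each type $\tau$ we are also given a probability measure $\nu_{\tau,k}$ on the primes of type $\tau$.

\begin{defn}
A level $\fe$ is \emph{good} if for all $\tau$ and $k$, and all test characters $\psi$ of level dividing $\fe$,
$$
\sum_{\q\mid\fe}\nu_{\tau,k}(\q)\le\eta_k,\qquad\Bigl|\sum_\q\nu_{\tau,k}(\q)\lambda_\psi(\q)\Bigr|\le\eta_k.
$$
\end{defn}

Divisors of good levels are good.

\begin{prop}\label{criterion}
Fix $\gamma>0$. Let $\fd=\fd_0\q_1\cdots\q_m$ be a random level in which $\fd_0$, $m$ and the type $\tau_i$ of each $\q_i$ are constant. Suppose that:
\begin{enumerate}
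\item $\fd_0$ has at most $\eta m$ prime factors, and every type occurs at least $\gamma m$ times among the $\tau_i$;
\item with probability at least $1-\eta$, the level $\fd$ is good and all the $\q_i$ lie in $\cQ$;
\item given the other primes, the law of each $\q_i$, restricted to $\cQ$, is at most $1+\eta$ times a convex combination of the $\nu_{\tau_i,k}$.
\end{enumerate}
Let $u\in U$ and $\chi:=u\pi_\fd$. Then $\omega:=\chi_\Sigma$ and the parity of $\rk(\chi)$ are constant. The law of $\rk(\chi)-h(\omega)$ is within $O(e^{-cm}+\eta^c)$ of whichever of $\E^\pm$ has the same parity.
\end{prop}

\begin{proof}
The types determine $\omega$ and $w(\fd)$, which gives the first assertion. We may suppose that $\eta$ is small and $m$ is large in terms of $\gamma$. By averaging, (iii) still holds if we condition on only some of the other primes.

\medskip\noindent
\emph{Step 1: the local characters.} By \eqref{widths} there is a type $\tau$ of width zero. Remove the $\q_i$ of type $\tau$ from $\fd$, leaving a level $\fd'$ with $m'\le2m$ prime factors. For $\p\mid\fd'$, the local character $\chi_\p$ is determined by the quadratic residue symbol $e_\p$ of $u\pi_\fd/\pi_\p$ at $\p$. So $\rk(\chi)$ is a function of the list of primes of $\fd'$ and the vector $e=(e_\p)\in\Gamma:=\{\pm1\}^{m'}$.

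Condition on that list, and suppose that $\fd'$ is good. Then $e$ is a constant vector times the product, over the removed primes $\q$, of the vectors
$$
v(\q):=\Bigl(\Bigl(\frac{\pi_\q}{\p}\Bigr)\Bigr)_{\p\mid\fd'}.
$$
Define $v(\q)\in\Gamma$ arbitrarily when $\q\mid\fd'$. The nontrivial characters of $\Gamma$ correspond to the divisors $\fa\ne1$ of $\fd'$. For $\q\nmid\fd'$, Hilbert reciprocity gives
$$
\prod_{\p\mid\fa}\Bigl(\frac{\pi_\q}{\p}\Bigr)=\Bigl(\frac{\pi_\fa}{\q}\Bigr)\prod_{v\in\Sigma}(\pi_\fa,\pi_\q)_v.
$$
The last product is the same for all $\q$ of type $\tau$, and $\pi_\fa$ is a test character. Hence the image of $\nu_{\tau,k}$ in $\Gamma$ has all nontrivial Fourier coefficients at most $3\eta_k$.

Reveal the removed primes one at a time, and let $G_i$ be the event that the first $i$ of them lie in $\cQ$. There are at least $\gamma m$ of them, and $(6\eta)^{\gamma m}2^m\le\eta$. So Proposition \ref{walk} applies, with $3\eta$ in place of $\eta$.

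Now average over $\fd'$, using (ii) and Jensen's inequality. At a cost of $O(\eta^{1/2})$, we may replace $e$ by a uniform element of $\Gamma$ that is independent of all the primes. It is then enough to treat each fixed $e\in\Gamma$. The resulting semi-local twist has the same parity as $\chi$, and its component at $\q_i$ depends only on $i$ and $\q_i$.

\medskip\noindent
\emph{Step 2: the ranks.} Put $\ell:=\lfloor\min(\gamma m/2,\log(1/\eta))\rfloor$. Renumber so that the $\q_i$ of positive width are $\q_1,\dots,\q_n$. By \eqref{widths} and (i), we can arrange that the last $\ell$ of these have width one, and that every type of positive width occurs before them.

Let $\Sel_i$ be the Selmer group of the semi-local twist of level $\fd_i:=\fd_0\q_1\cdots\q_i$. It contains $H_\omega$. Put $r_i:=\dim\Sel_i-h(\omega)$. Let $\cF_i$ be generated by $\q_1,\dots,\q_i$. Let $G_i$ now be the event that $\fd_i$ is good and $\q_1,\dots,\q_i\in\cQ$. We check the hypotheses of Proposition \ref{markov}.

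By Lemma \ref{step} we have $r_0\le2g\eta m+O(1)$, while $n-\ell\ge\gamma m/2$. So $2^{r_0}\ll(4/3)^{n-\ell}$.

Suppose that $G_{i-1}$ holds. Write $r=r_{i-1}$ and $\nu=\nu_{\tau_i,k}$, and let $w\ge1$ be the width of $\tau_i$. Let $t(\q)\le w$ be the dimension of the image of $\Sel_{i-1}$ in $H^1(K_\q,T)$. Counting the kernel of localization gives
\begin{equation}\label{kernel}
\sum_\q\nu(\q)2^{-t(\q)}=\frac1{|\Sel_{i-1}|}\sum_{\xi\in\Sel_{i-1}}\nu(\{\q:\xi_\q=0\}).
\end{equation}
By Lemma \ref{test} and goodness, the term for each $\xi\notin H^1_\Sigma$ is $2^{-w}+O(\eta)$. So \eqref{kernel} equals $2^{-w}+O(\eta+2^{-r})$, and therefore $\nu(t<w)\ll\eta+2^{-r}$. Lemma \ref{step} and (iii) now give
$$
\Ex[2^{r_i}\one_{G_i}\mid\cF_{i-1}]\le2^{r-1}+O(\eta2^r+1)\le\tfrac34\cdot2^r+O(1).
$$

Finally let $i>n-\ell$, so that $w=1$. By \eqref{transverse}, a class in $\Sel_{i-1}\cap H^1_\Sigma$ vanishes at every prime dividing $\fd_{i-1}$. All types of positive width occur among these primes, so the class vanishes at every prime. Thus $\Sel_{i-1}\cap H^1_\Sigma=H_\omega$. Now \eqref{kernel} equals $2^{-r}+\frac12(1-2^{-r})+O(\eta)$, which means that
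$$
\nu(t=0)=2^{-r}+O(\eta),\qquad\nu(t=1)=1-2^{-r}+O(\eta).
$$
By Lemma \ref{step} the rank rises by one if $t=0$ and falls by one if $t=1$. So Proposition \ref{markov} applies with $O(\eta)$ in place of $\eta$. Its error term is $O(e^{-c\ell}+\ell\eta)$, which has the required form.
\end{proof}

\begin{rem}\label{mix}
To pass from Proposition \ref{criterion} to $\bP_A$, we need $(\chi_\Sigma,w(\fd))$ to be nearly uniform on $\Theta$. This element is the sum of a uniform element of $U$ and the elements $(\pi_\q,w(\q))$ for $\q\mid\fd$. The latter depend only on the types, and together with $U$ they generate $\Theta$. The trivial type contributes zero.

Suppose that the types of $\ell$ of the primes are independent of one another and of the remaining primes, and that each takes every value with probability at least $\gamma$. Then each of these $\ell$ steps shrinks every nontrivial Fourier coefficient on $\Theta/U$ by a fixed factor. So $(\chi_\Sigma,w(\fd))$ is within $O(e^{-c\ell})$ of uniform.
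\end{rem}

\section{Rank densities}\label{densities}

\begin{thm}\label{subsets}
Fix $0<\epsilon<1$. Let $\cQ$ be a set of primes of norm at most $X$ that contains at least $\epsilon|\cQ|$ primes of each type. Let $1\le m\le|\cQ|X^{-\kappa-\epsilon}$, and let $\mu$ be the uniform measure on products of $m$ distinct primes of $\cQ$. Then
$$
\|\bP_\mu-\bP_A\|\ll e^{-cm}+X^{-c}.
$$
\end{thm}

\begin{proof}
We may take $X$ large. In \S\ref{passage} use a single index $k=1$, put $\eta_1=\eta:=X^{-\epsilon/4}$, and let $\nu_{\tau,1}$ be uniform on the primes of $\cQ$ of type $\tau$. List the primes of $\fd$ in random order, and take $\fd_0=1$. Since $m/|\cQ|\le X^{-2/3}$, condition (iii) of Proposition \ref{criterion} holds once the types are given. So does the first inequality in the definition of goodness.

Consider the levels $\fa$ with $j\le m$ prime factors, all in $\cQ$, that have a test character violating the second inequality. Apply Lemma \ref{linnik} with $x=X$, $k=Dj$, $n=D|\cQ|$ and $V=\epsilon\eta|\cQ|$. The number of such $\fa$ is
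$$
\ll X^{Dj(1+\epsilon/2)}\Bigl(\frac{Cm}{\eta^2|\cQ|}\Bigr)^{Dj}=\Bigl(\frac{CX^{1+\epsilon}m}{|\cQ|}\Bigr)^{Dj}.
$$
Each divides $\fd$ with probability at most $(m/|\cQ|)^j$. Since $(D+1)\kappa=D$, the probability that $\fd$ is not good is
$$
\ll\sum_{j\ge1}\Bigl(C^DX^{D(1+\epsilon)}(m/|\cQ|)^{D+1}\Bigr)^j\le\sum_{j\ge1}\bigl(C^DX^{-\epsilon}\bigr)^j\ll X^{-\epsilon}.
$$

Condition on the sequence of types. By Markov's inequality, condition (ii) of Proposition \ref{criterion} holds outside a set of sequences of probability $O(X^{-3\epsilon/4})$. By Hoeffding's inequality for sampling without replacement, condition (i) holds with $\gamma=\epsilon/2$ outside a set of probability $O(e^{-cm})$.

Finally put $\ell:=\min(m,\lceil\log X\rceil)$. Given the earlier primes, the types of the last $\ell$ primes are within $O(\ell m/|\cQ|)$ of independent draws from $\cQ$. The theorem follows from Proposition \ref{criterion} and Remark \ref{mix}.
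\end{proof}

\begin{defn}
A finitely supported probability measure $\mu$ on levels is \emph{monotone} if $\mu(\fe\q')\ge\mu(\fe\q)$ whenever $\fe\q$ and $\fe\q'$ are levels and $\N\q'\le\N\q$.
\end{defn}

\begin{thm}\label{monotone}
Fix $\epsilon>0$. Let $\mu$ run through a sequence of monotone measures, each accompanied by a number $z$, with $z\to\infty$. Suppose that when $\fd$ is chosen according to $\mu$:
\begin{enumerate}
\item $\log\N\fd\le z^{1-\kappa-\epsilon}$ with probability $1-o(1)$;
\item in probability, the number of prime factors of $\fd$ tends to infinity, and the proportion of them with norm at most $z$ tends to zero;
\item $\Pr(\fa\text{ divides }\fd)\ll\N\fa^{-\kappa}$, uniformly in $\fa$ and $\mu$.
\end{enumerate}
Then $\|\bP_\mu-\bP_A\|\to0$. Under GRH one may replace $\kappa$ by $1/2$ and omit (iii).
\end{thm}

\begin{proof}
We may take $\epsilon$ small. By (i), we may ignore the levels with more than $z^{1/2}$ prime factors.

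\medskip\noindent
\emph{Step 1: the types.} List the primes of $\fd$ in random order, and condition on all but one of them. By monotonicity, the law of the remaining prime is a mixture of uniform laws on the sets of unused primes of norm at most $x$. By (ii), the components with $x\le z$ have expected total weight $o(1)$. On the other components the type has the Chebotarev distribution, up to $o(1)$.

So for fixed $\ell$, the types of the last $\ell$ primes are asymptotically independent of one another and of the earlier primes. By Remark \ref{mix}, $(\chi_\Sigma,w(\fd))$ is asymptotically uniform on $\Theta$. The case $\ell=2$ and Chebyshev's inequality show that the frequency of each type tends to its Chebotarev density in probability.

\medskip\noindent
\emph{Step 2: the character sums.} Put $\theta:=1-\kappa-\epsilon/2$, $z_1:=z^{1-\epsilon/4}$ and $z_2:=z^{1-\epsilon/2}$. We claim that with probability $1-o(1)$, the bound \eqref{regular} holds for all $x\ge z_2$, all types, and all test characters of level dividing $\fd$.

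By (i) we may assume $\log\N\fd\le z_2^\theta$. A level that violates the claim is then $\theta$-exceptional. By Theorem \ref{analytic}(iii) its norm exceeds $\log z_2$. Under GRH there is no such level when $z$ is large. Unconditionally $D\theta<\kappa$, so Proposition \ref{exceptional} shows that $\sum\N\fa^{-\kappa}$ converges over the $\theta$-exceptional levels. By (iii) the probability of failure is bounded by a tail of this sum. This proves the claim.

\medskip\noindent
\emph{Step 3: setting aside the small primes.} A sharp cutoff could confine a prime to a very short interval, so we use a random one. Put $\varphi(x):=\min(1,x/z)^{4/\epsilon}$. Keep each $\q\mid\fd$ independently with probability $\varphi(\N\q)$. List the kept primes in random order as $\q_1,\dots,\q_m$, and let $\fd_0$ be the product of the rest. Let $\cQ$ be the set of primes of norm greater than $z_1$.

All primes of norm greater than $z$ are kept, and $\varphi(z_1)=1/z$. So with probability $1-o(1)$, the level $\fd_0$ has $o(m)$ prime factors and all the $\q_i$ lie in $\cQ$.

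Fix $\eta>0$, and a constant $\beta>0$ that is small in terms of $\eta$ and $\epsilon$. For $k\ge1$ put $x_k:=(1+\beta)^kz_1$ and $\eta_k:=(\log x_k)^{-2}$. Then $\sum_k\eta_k=o(1)$. Let $\nu_{\tau,k}$ be proportional to $\varphi(\N\q)$ on the primes of type $\tau$ and norm at most $x_k$. Their total weight is $\asymp\varphi(x_k)x_k/\log x_k$. When the claim of Step 2 holds, partial summation gives
$$
\sum_\q\nu_{\tau,k}(\q)\lambda_\psi(\q)\ll\frac{\log x_k}{x_k}\Bigl(\frac{x_k}{(\log x_k)^4}+z_2\Bigr)\ll(\log x_k)^{-3}.
$$
The primes dividing $\fd$ have $\nu_{\tau,k}$-measure $\ll z^{1/2}(\log x_k)/x_k$. So $\fd$ is good with probability $1-o(1)$.

\medskip\noindent
\emph{Step 4: the conditional laws.} Condition on $\fd_0$, $m$ and the types of the $\q_i$. The law of $(\q_1,\dots,\q_m)$ is then proportional to $\mu(\fd)\prod_i\varphi(\N\q_i)$. Given the other primes, monotonicity makes the law of $\q_i$ a mixture of laws proportional to $\varphi(\N\q)$ on the unused primes of type $\tau_i$ and norm at most $x$.

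A component with $x\le z_1$ gives no mass to $\cQ$. Otherwise take the least $k\ge1$ with $x\le x_k$. Compared with $\nu_{\tau_i,k}$, the component omits $O(\beta x_k/\log x_k+z^{1/2})$ primes, whose $\nu_{\tau_i,k}$-measure is $O(\beta)$. So it is at most $(1+\eta)\nu_{\tau_i,k}$.

This verifies condition (iii) of Proposition \ref{criterion}. By Steps 1 and 3 and Markov's inequality, its other two conditions hold outside a set of conditionings of probability $o(1)$, with $\gamma$ depending only on $L$. Hence $\limsup\|\bP_\mu-\bP_A\|\ll\eta^c$, and $\eta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Theorem \ref{subsets} to the set of all primes of norm at most $X$, with a smaller $\epsilon$, and use Remark \ref{elliptic}. Under GRH, apply Theorem \ref{monotone} to the same measure with $z=X^{1-\epsilon}$. Here $\log\N\fd\le m\log X\le z^{1/2-\epsilon/4}$ for large $X$.
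\end{proof}

\begin{rem}\label{barrier}
Let $A$ be an elliptic curve, and let $n_1$ be the number of primes of width one and norm at most $X$. At such a prime both ramified characters give the same local condition. Consider the classes that satisfy this condition at all $n_1$ primes, vanish at $\Sigma$, and are unramified elsewhere. Write the dimension of this group as $n_1-R(X)$. Up to a bounded error, $R(X)$ is the $\F_2$-rank of an $n_1\times n_1$ matrix of quadratic residue symbols.

Let $\chi\in\C_m(X)$ ramify at $m_i$ primes of width $i$. Require the classes above to vanish at the other $n_1-m_1$ primes of width one, and at the $m_2$ ramified primes of width two. Those that remain lie in $\Sel_2(A^\chi/K)$, so
$$
\rk(\chi)\ge m_1-2m_2-R(X).
$$
Typically $m_1\sim m/2$ and $m_2\sim m/6$. Thus the Markov law on $\C_m(X)$ forces $R(X)\gg m$. We know no way to prove $R(X)>X^{1/2+\epsilon}$.
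\end{rem}

\section{Example: twists of smooth conductor}\label{smoothsec}

Let $\Psi(t,y)$ be the number of levels of norm at most $t$ whose prime factors all have norm at most $y$. Put $s(t,y):=1-\log\log t/\log y$. The second part of the next lemma adapts the saddle point method of Hildebrand and Tenenbaum \cite{HT}.

\begin{lem}\label{ratio}
Let $t\to\infty$.
\begin{enumerate}
\item If $\log y\ge(\log\log t)^2$, then $\Psi(t/a,y)\sim\Psi(t,y)/a$ whenever $1\le a\le\sqrt t$ and $\log a=o(\log y/\log\log t)$.
\item For fixed $a\ge1$ we have $\Psi(t/a,y)\sim a^{-s(t,y)}\Psi(t,y)$, uniformly for $y\ge(\log t)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Psi_K(t,y)$ count all ideals subject to the same two bounds. In the range of (i), Krause \cite{Krause} proved that $\Psi_K(t,y)$ is asymptotic to a constant times $t\varrho(\log t/\log y)$, where $\varrho$ is Dickman's function. Since $0\le-\varrho'(v)/\varrho(v)\ll\log(v+1)$, dividing $t$ by $a$ multiplies $\varrho$ by $a^{O(\log\log t/\log y)}$. In particular $\Psi_K(t/a,y)\ll a^{-3/4}\Psi_K(t,y)$.

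Now detect levels by M\"obius inversion over square divisors and over the primes in $\Sigma$. Dominated convergence shows that $\Psi(t,y)/\Psi_K(t,y)$ tends to a positive constant. This proves (i).

For (ii) we may therefore assume $\log y\le(\log\log t)^2$. Choose $0<\alpha<1$ so that
$$
\sum_{\N\q\le y}p_\q\log\N\q=\log t,\qquad p_\q:=(1+\N\q^\alpha)^{-1}.
$$
The prime ideal theorem gives $y^{1-\alpha}\ll\log t\ll y^{1-\alpha}\log y$, so $\alpha=s(t,y)+o(1)$. Passing to a subsequence, we may assume that $\alpha$ converges.

Form a random level $\fd$ by including each $\q$ of norm at most $y$ independently with probability $p_\q$. Then $Z:=\log(\N\fd/t)$ has mean zero, and its variance satisfies $\log t\ll\sigma^2\le\log t\log y$. As $\log y=o(\sigma)$, the central limit theorem applies to $Z/\sigma$. Moreover
$$
|\Ex\,e^{ivZ}|\le\exp\Bigl(-\sum_{\N\q\le y}p_\q(1-p_\q)\bigl(1-\cos(v\log\N\q)\bigr)\Bigr).
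$$
For $|v|\le1/\log y$ this is at most $e^{-\sigma^2v^2/3}$. Suppose that $1/\log y\le|v|\le B$, with $B$ fixed. Then a positive proportion of the primes with $y/2<\N\q\le y$ satisfy $1-\cos(v\log\N\q)\gg_Bv^2$. The sum in the exponent is thus $\gg\log t/(\log y)^4$, and $|\Ex\,e^{ivZ}|=o(1/\sigma)$.

Fourier inversion now gives $\sigma\sqrt{2\pi}\,\Ex f(Z)\to\int f$ for every continuous integrable $f$ whose Fourier transform has compact support. Bounding $e^{\alpha v}\one_{v\le-\log a}$ above and below by such functions, we obtain
$$
\frac{\Psi(t/a,y)}{t^\alpha\prod_{\N\q\le y}(1+\N\q^{-\alpha})}=\Ex\bigl[e^{\alpha Z}\one_{Z\le-\log a}\bigr]\sim\frac{a^{-\alpha}}{\alpha\sigma\sqrt{2\pi}}.
$$
Comparison with the case $a=1$ proves (ii).
\end{proof}

\begin{thm}\label{smooth}
Fix $B>D+1$, or assume GRH and fix $B>2$. Let $X\to\infty$ with $y\ge(\log X)^B$, and choose $\chi$ uniformly in $\C(X,y)$. Then the law of $(\chi_\Sigma,\rk(\chi))$ is within $o(1)$ of the probability measure proportional to $\N\ff(\omega)^{-s(X,y)}\bP_A(\omega,r)$.
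\end{thm}

\begin{proof}
Under GRH read $\kappa$ as $1/2$. In both cases $1-1/B>\kappa$, so we can choose $B'$ and $\beta$ with
$$
\kappa<1-1/B'<\beta<1-1/B.
$$
Let $\mu$ be uniform on the levels counted by $\Psi(X,y)$. It is monotone. We check the conditions of Theorem \ref{monotone} with $z:=(\log X)^{B'}$.

Condition (i) holds because $\log\N\fd\le z^{1/B'}$. By Lemma \ref{ratio}(ii), there is a $t_0$ such that $\Psi(t/2,y)\le2^{-\beta}\Psi(t,y)$ for $t_0\le t\le X$. Iterating gives
\begin{equation}\label{sparse}
\Psi(X/a,y)\ll a^{-\beta}\Psi(X,y)\qquad(a\ge1).
\end{equation}
Hence $\fa$ divides $\fd$ with probability $\ll\N\fa^{-\beta}$, which gives condition (iii).

For condition (ii), write $z^{1-\beta}=(\log X)^{1-2b}$, where $b>0$. Suppose first that $\log y\le(\log X)^b$. By \eqref{sparse}, the expected number of prime factors of norm at most $z$ is $\ll(\log X)^{1-2b}$. Also by \eqref{sparse}, with probability $1-o(1)$ we have $\N\fd>\sqrt X$, and then $\fd$ has at least $\frac12(\log X)^{1-b}$ prime factors.

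Now suppose that $\log y>(\log X)^b$, and put $z':=\exp((\log X)^{b/2})$. By Lemma \ref{ratio}(i), a level $\fa$ of norm at most $(z')^2$ divides $\fd$ with probability at most $(1+o(1))/\N\fa$. A prime with $z<\N\q\le z'$ divides $\fd$ with probability at least
$$
\frac{\Psi(X/\N\q,y)-\Psi(X/\N\q^2,y)}{\Psi(X,y)}=\frac{1+o(1)}{\N\q}.
$$
So the expected number of prime factors of norm at most $z$ is $\ll\log\log\log X$. By Chebyshev's inequality, the number with norm in $(z,z']$ is $\gg\log\log X$ with probability $1-o(1)$. Thus condition (ii) holds in both cases, and $\bP_\mu\to\bP_A$.

For large $X$, a character with $\chi_\Sigma=\omega$ lies in $\C(X,y)$ exactly when its level is counted by $\Psi(X/\N\ff(\omega),y)$. Apply the result just proved with $X/\N\ff(\omega)$ in place of $X$. The number of these characters with rank $r$ is
$$
|U|\,\Psi(X/\N\ff(\omega),y)\bigl(\bP_A(\omega,r)+o(1)\bigr),
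$$
where the absolute values of the error terms sum to $o(1)$ over $r$. Lemma \ref{ratio}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{thmC}]
Theorem \ref{B} follows from Theorem \ref{smooth} with $D=2$, together with Remark \ref{elliptic}. For Theorem \ref{thmC} we have $D+1=2^{2g-1}+1$. The analogue of Theorem \ref{B} is Theorem \ref{smooth}. The analogue of Theorem \ref{A} follows from Theorems \ref{subsets} and \ref{monotone}, exactly as it did for elliptic curves.
\end{proof}

\end{document}
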